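\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\D{{\mathcal D}}
\def\B{{\mathbb B}}

\begin{document}

\title{The complex mass and the exact relativistic motion of a radiating charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complex-mass equation, which reproduces the non-relativistic cyclotron
motion of a radiating charge, is extended to all velocities and to parallel
electric and magnetic fields. It gives the physical solution of the
Abraham-Lorentz-Dirac equation as an explicit series in $v^2/c^2$ that
converges at every energy and every field strength. For an arbitrary constant
homogeneous field we prove that the physical solution exists, is unique, and
has a velocity expansion convergent for all $v<c$.
\end{abstract}

\section{Introduction}

In 2002 S.~Lebedev \cite{L02} drew an unexpected consequence from the
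classical mass shift of Ritus \cite{R81}. For slow motion in a magnetic field
$H$ this shift adds the term $2i\alpha eH/3m$ to the mass in the Lagrangian.
Repeated substitution of the corrected mass into that term leads
to\footnote{We put $c=\hbar=1$ and $\alpha=e^2/4\pi$. The signature is
$(-+++)$. From equation (2) on, the proper time $\tau$ is measured in units of
$\tau_0$, and overdots denote $d/d\tau$.}
$$
\lambda(1+\lambda)=ih,\qquad \lambda=\frac{\delta m}{m},\quad
h=\frac{eH\tau_0}{m},\quad \tau_0=\frac{2\alpha}{3m}.
\eqno{(1)}
$$
The frequency $eH/(m+\delta m)=-i\lambda/\tau_0$ then coincides with the exact
one, found by Plass \cite{Pl} from the non-relativistic Abraham-Lorentz-Dirac
(ALD) equation. In \cite{L02} the substitution rule was postulated, it was
confined to $v\to0$, and its wider usefulness was doubted.

Our subject is the full relativistic ALD equation,
$$
\ddot u-\dot u=-fu+(a\cdot a)\,u,\qquad a=\dot u,\quad u\cdot u=-1,
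\eqno{(2)}
$$
where $f^\mu{}_\nu=e\tau_0F^\mu{}_\nu/m$ is constant. We call a solution
{\it physical} if it exists for all $\tau\ge0$ and $e^{-\tau}|a|\to0$, where
$|a|^2=a\cdot a$. This is weaker than Dirac's condition $a\to0$, which would
exclude uniform acceleration. The closest earlier results are the following:

\noindent--existence was proved under restrictions on the field \cite{HS},
and for weak radiation reaction the physical solutions form a critical
manifold \cite{Sp}. In inhomogeneous fields uniqueness can fail \cite{CDGS};

\noindent--the physical solution for planar motion in a magnetic field was
studied by Endres \cite{En}.\footnote{We have not been able to consult
\cite{En}. We claim no priority for existence, uniqueness or local expansions
in that special case.} Kazinski and Shipulya \cite{KS} reduced planar motion
in constant fields to one second-order equation. They obtained its late-time
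asymptotics, but no exact non-rectilinear solution;

\noindent--for the crossed field, Ekman, Heinzl and Ilderton \cite{EHI,Ek}
found that the expansion in $\tau_0$ diverges. They resummed it numerically
and constructed a second expansion, convergent in sufficiently strong fields;

\noindent--the Landau-Lifshitz approximation to (2) is solvable in any
constant field \cite{Ya}. Formanek and Rafelski \cite{FR} recently described
its attractors and showed that the field seen by the charge relaxes
monotonically. They did not treat the ALD equation itself.

We shall prove three statements, with no restriction on the energy or on the
field strength.

\medskip\noindent
{\bf A.} {\it For every constant $f$ and every $u(0)$, equation {\rm(2)} has
exactly one physical solution. Along it $|a|\le|fu|$, and neither $|a|$ nor
$|fu|$ increases. The relative rapidity of two physical solutions does not
increase.}

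\medskip\noindent
{\bf B.} {\it In any inertial frame the three-velocity of a physical solution
obeys an equation $\dot v=V(v)$, where $V$ is holomorphic in the complex unit
ball $\B\subset{\mathbb C}^3$. Hence the Taylor series of $V$ at $v=0$
converges for all $|v|<1$.}

\medskip\noindent
{\bf C.} {\it For planar motion in a magnetic field $h\ne0$, put
$\xi=v_x+iv_y$ and $w=|\xi|^2$. Then $\dot\xi=-\lambda(w)\xi$, where
$\lambda$ is the unique power series with $\Re\lambda(0)>0$ that satisfies}
$$
\lambda(1+\lambda)+2w\,(\Re\lambda)
\left(\frac{d\lambda}{dw}+\frac{\lambda}{1-w}\right)=ih
\eqno{(3)}
$$
{\it for real $w$. Its radius of convergence is exactly $1$. Formulas
{\rm(21)--(29)} give the solution, with explicit coefficients and error
bounds, for every constant field whose invariants do not both vanish.}

\medskip
Equation (1) is (3) at $w=0$. Convergence for small $w$ could be inferred
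from the analytic stable manifold theorem. The point of B and C is that the
convergence extends up to the speed of light. The crossed field is obtained
from C as a limit, and in the last section we justify the substitution rule
of \cite{L02} at every order in $v^2$. All statements concern the classical
equation (2); quantum corrections are not considered.

\section{Physical world lines}

Equation (2) describes a forced motion in the Lobachevsky space of
velocities. We use the convexity of distance in that space, a device familiar
from uniqueness proofs for harmonic maps \cite{Ha}.

Let $u,u'$ be two solutions and $d\ge0$ their relative rapidity,
$\cosh d=-u\cdot u'$. Since $f$ is antisymmetric, it cancels from the identity
$$
\left(\frac{d^2}{d\tau^2}-\frac{d}{d\tau}\right)\cosh d
=(|a|^2+|a'|^2)\cosh d-2\,a\cdot a'.
\eqno{(4)}
$$
For $d>0$ write $u'=u\cosh d+l\sinh d$, with $l$ a unit vector orthogonal to
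$u$, and put $l'=u\sinh d+l\cosh d$. Decompose $a=a_\|l+a_\perp$ and
$a'=a'_\|l'+a'_\perp$, where $a_\perp,a'_\perp$ are orthogonal to $u$ and
$l$. Then $\dot d=a'_\|-a_\|$, and (4) becomes
$$
(\ddot d-\dot d)\sinh d=(|a_\perp|^2+|a'_\perp|^2)\cosh d
-2\,a_\perp\cdot a'_\perp\ge0 .
\eqno{(5)}
$$
So once $\dot d$ is positive, it grows at least as fast as $e^\tau$. But
$\dot d\le|a|+|a'|$. Therefore $d$ cannot increase if both solutions are
physical.

Suppose that $u(0)=u'(0)$ and $a(0)\ne a'(0)$. From
$4\sinh^2(d/2)=(u-u')\cdot(u-u')$ we get $\dot d(+0)=|a(0)-a'(0)|$. Hence
$$
|a(\tau)|+|a'(\tau)|\ge e^{\tau}\,|a(0)-a'(0)|
\eqno{(6)}
$$
as long as both solutions exist. This proves the uniqueness in A. Existence
will be obtained together with B.

\section{Complex velocities}

To control a power series in $v$ we let $u$ be complex, keeping $\tau$ and $f$
real. The product $u\cdot u'$ remains bilinear. On ${\mathbb C}^4$ there is
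also the Hermitian form $u\cdot\bar u'$, with respect to which $f$ is
anti-Hermitian. We work in the domain $u\cdot u=-1$, $u\cdot\bar u<0$, and
identify $u$ with $-u$.

Let $e_0,\dots,e_3$ be any complex basis with
$e_\mu\cdot\bar e_\nu={\rm diag}(-1,1,1,1)$, and write
$$
u=Q^{-1/2}(e_0+z_ie_i),\qquad Q(z)=-(e_0+z_ie_i)\cdot(e_0+z_je_j).
\eqno{(7)}
$$
In a real Lorentz basis $z$ is the three-velocity $v$, and $Q=1-\sum v_i^2$
has no zeros in $\B$. Our domain is thus the set of all complex lines on
which the Hermitian form is negative. In every basis (7) it is the ball
$|z|<1$. Here $|z|^2=\langle z,z\rangle$ and
$\langle z,z'\rangle=\sum z_i\bar z'_i$.

The component of (2) along $u$ is an identity, so (2) is equivalent to
$u\wedge(\ddot u-\dot u+fu)=0$. It suffices to take the $0i$ components of
this bivector. Since $(u\wedge\dot u)^{0i}=\dot z_i/Q$, they give
$$
\ddot z=\left(1+\frac{\dot Q}{Q}\right)\dot z-X(z),
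\eqno{(8)}
$$
$$
X(z)=E+Mz-\langle z,E\rangle z,\qquad M^\dagger=-M .
\eqno{(9)}
$$
Here $X$ is the vector field $fu$ of the Lorentz motion, with $E_i=f^i{}_0$
and $M_{ij}=f^i{}_j-f^0{}_0\delta_{ij}$ in the chosen basis. The quantities
$$
\|J\|^2=\frac{|J|^2}{1-|z|^2}+\frac{|\langle J,z\rangle|^2}{(1-|z|^2)^2},
\qquad
\kappa=-u\cdot\bar u=\frac{1-|z|^2}{|Q|}
\eqno{(10)}
$$
do not depend on the basis. The first is the standard complete invariant
metric of the ball \cite{Go}, evaluated on a tangent vector $J$ at $z$. For
real motion $\kappa=1$, $\|\dot v\|=|a|$ and $\|X\|=|fu|$.

We now adapt the basis to a given point. The real and imaginary parts of
$u\cdot u=-1$, together with $\kappa>0$, show that
$u=n_0\cos\chi+in_1\sin\chi$, where $n_0,\dots,n_3$ is a real orthonormal
tetrad and $0\le\chi<\pi/4$. Thus $\kappa=\cos2\chi\le1$. Put $S=\sin2\chi$
and
$$
e_0=\frac{u}{\sqrt\kappa},\quad
e_1=\frac{n_0\sin\chi+in_1\cos\chi}{\sqrt\kappa},\quad
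e_2=in_2,\quad e_3=in_3 .
\eqno{(11)}
$$
The given point is now $z=0$. With $\kappa$ and $S$ taken at that point,
$$
\kappa Q=(1+Sz_1)^2+G(z,z),\qquad
G(z,z')=\kappa\,(\kappa z_1z'_1+z_2z'_2+z_3z'_3).
\eqno{(12)}
$$

The rest of the section depends on one inequality. Let $J(\tau)$ be a
{\it variation}, that is, a solution of (8) linearized about a solution
$z(\tau)$ in the ball. Then $N=\|J\|^2$ satisfies
$$
\ddot N-\dot N\ge-4\,\|\dot z\|\,|\dot N| .
\eqno{(13)}
$$

To prove it, fix an instant and use the constant basis (11) adapted to that
instant. If $J=0$ there, then $\dot N=0$ and $\ddot N\ge0$. Otherwise we may
scale $J$ so that $|J|=1$. Denote
$$
s=\dot z,\quad P=\dot J,\quad \zeta=\langle s,J\rangle,\quad
p=\langle P,J\rangle,\quad \mu=SJ_1\zeta,\quad \nu=Ss_1 .
$$
By (12), $\ln Q={\rm const}+2Sz_1-S^2z_1^2+G(z,z)+O(|z|^3)$. At $z=0$,
equations (8)--(10) therefore give
$$
\begin{array}{c}
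\ddot J=(1+2\nu)P+2\,[SP_1+G(J,s)-S\nu J_1]\,s-MJ,\\[6pt]
\frac12\dot N=\Re p,\qquad
\frac12\ddot N=|P|^2+\Re\langle\ddot J,J\rangle+|s|^2+|\zeta|^2 .
\end{array}
\eqno{(14)}
$$
The field drops out, because $\Re\langle MJ,J\rangle=0$. Write $P=pJ+P'$, so
that $\langle P',J\rangle=0$. Using $S^2+\kappa^2=1$ we obtain
$$
\begin{array}{rl}
\frac12(\ddot N-\dot N)=
&\left\{|P'|^2+2\Re(SP'_1\zeta)+S^2|\zeta|^2-|\mu|^2\right\}\\[5pt]
+&\left\{|s|^2-|\nu|^2+2\Re[G(J,s)\zeta]+\kappa^2|\zeta|^2\right\}\\[5pt]
+&\left\{|p|^2+2\Re[p(\mu+\nu)]+|\mu-\bar\nu|^2\right\}.
\end{array}
\eqno{(15)}
$$
The three brackets are estimated as follows:

\noindent i) orthogonality gives $|P'_1|\le|P'|\sqrt{1-|J_1|^2}$, so the
first is at least
$$
\left(|P'|-S|\zeta|\sqrt{1-|J_1|^2}\right)^2;
$$
ii) put $\rho^2=|s|^2-|\nu|^2=\kappa^2|s_1|^2+|s_2|^2+|s_3|^2$. The Cauchy
inequality gives $|G(J,s)|\le\kappa\rho$, so the second is at least
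$(\rho-\kappa|\zeta|)^2$;

\noindent iii) the third equals
$$
(\Re p)^2+[\Im(p-\mu-\nu)]^2+[\Re(\mu-\nu)]^2+2\Re p\,\Re(\mu+\nu).
$$
As $|\mu|,|\nu|\le|s|$, it is at least $-4|s||\Re p|$. This proves (13).

\medskip
Call a solution $v(\tau)\in\B$, $0\le\tau\le T$, {\it truncated} if
$\dot v(T)=0$. By (13) and Gronwall's inequality, a positive $\dot N$ cannot
return to zero in finite time. On a truncated solution, however,
$\dot N(T)=0$ whenever $J(T)=0$ or $\dot J(T)=0$. We arrive at a monotonicity
rule: {\it along a truncated solution, the norm of a variation with $J(T)=0$
or $\dot J(T)=0$ does not increase.}

Shifts of $\tau$ and the Lorentz transformations generated by $f$ are
symmetries of (2). They supply the variations $J=\dot v$ and $J=X(v)$, and
the rule applies to both. So $\|\dot v\|$ and $\|X(v)\|$ do not increase.

Next let $r=\kappa\|\dot v\|$. In the adapted basis
$\dot\kappa/\kappa=-2\Re\nu$ and $\ddot z=(1+2\nu)s-X$. Hence, with
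$v_0=v(0)$,
$$
\frac{d\,r^2}{d\tau}=2r^2-2\kappa^2\Re\langle X,s\rangle
\ge2r\,\bigl(r-\|X(v_0)\|\bigr).
\eqno{(16)}
$$
If $r(0)$ exceeded $\|X(v_0)\|$, then $r$ would keep increasing, whereas
$r(T)=0$. This gives a bound independent of $T$:
$$
\|\dot v(\tau)\|\le\|\dot v(0)\|\le\frac{\|X(v_0)\|}{\kappa(v_0)},
\qquad 0\le\tau\le T .
\eqno{(17)}
$$

We can now show that each $T\ge0$ and $v_0\in\B$ determine exactly one
truncated solution. Consider the pairs $(T,y)$ for which the solution with
$v(T)=y$, $\dot v(T)=0$ extends within $\B$ back to $\tau=0$. They form a
relatively open set ${\mathcal U}\subset[0,\infty)\times\B$. Define
$\Phi:{\mathcal U}\to[0,\infty)\times\B$ by $\Phi(T,y)=(T,v(0))$.

This map is holomorphic in $y$. Its $y$-derivative sends $J(T)$ to $J(0)$ for
variations with $\dot J(T)=0$. Since $\|J(0)\|\ge\|J(T)\|$, the derivative is
invertible, and $\Phi$ is a local homeomorphism.

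It is also proper. If $(T,v_0)$ ranges over a compact set, then (17) and
completeness of the metric confine $(v,\dot v)$ to a compact subset of
$\B\times{\mathbb C}^3$. By continuous dependence on the final data, every
sequence of the corresponding pairs $(T,y)$ has a limit point in
${\mathcal U}$.

For a proper local homeomorphism into the connected space
$[0,\infty)\times\B$, all points have the same number of preimages. At $T=0$
this number is one. Thus $\Phi$ is bijective, and $V_T(v_0)=\dot v(0)$ is a
holomorphic function on $\B$. By uniqueness and complex conjugation, it is
real for real $v_0$.

It remains to remove the truncation. By (17) and Montel's theorem, every
sequence $T\to\infty$ has a subsequence along which $V_T$ converges locally
uniformly to a holomorphic function $V$. Again by (17), the corresponding
solutions converge on bounded intervals to a solution defined for all
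$\tau\ge0$, with $\dot v(0)=V(v_0)$. For real $v_0$ this solution has
$|a|\le|fu(0)|$, so it is physical. It inherits the monotonicity of $|a|$ and
$|fu|$.

By Section 2, $V$ is independent of the subsequence at real points, and hence
everywhere in $\B$. So $V_T\to V$. A physical solution stays physical when
the origin of $\tau$ is advanced, so $\dot v=V(v)$ and $|a|\le|fu|$ at all
times. {\it Statements A and B are proved.}

Two consequences should be noted. First, applying (6) at $\tau=T$ to a real
truncated solution, with acceleration $a_T$, and to the physical one, we find
$$
|a_T(0)-a(0)|\le e^{-T}\,|a(0)| .
\eqno{(18)}
$$
This bound on the relative error is the same for all fields and energies.
Second, the physical acceleration is continuous in $f$. Indeed, if $f_j\to f$
at fixed $u(0)$, the accelerations are uniformly bounded. Every limit
solution is therefore physical, and there is only one such solution.

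\section{Relativistic cyclotron motion}

If the field invariants do not both vanish, there is a frame in which the
electric and magnetic fields lie along the $z$ axis. Let $\varepsilon$ and
$h$ be their values in units of $m/e\tau_0$. We write
$$
u=\frac{(\cosh\psi,\ \Re\xi,\ \Im\xi,\ \sinh\psi)}{\sqrt{1-w}},
\qquad w=|\xi|^2 .
\eqno{(19)}
$$
Thus $\xi$ is the transverse velocity in the frame that follows the charge
along the field.

By uniqueness, $V$ shares the symmetries of the field. Rotation through $\pi$
about the $z$ axis shows that
$$
V(x,0,0)=\bigl(-x\,g(x^2),\ -x\,\omega(x^2),\ k(x^2)\bigr).
\eqno{(20)}
$$
By B, the functions $g,\omega,k$ are holomorphic in the whole disc $|w|<1$,
and their Taylor coefficients $g_n,\omega_n,k_n$ are real. Rotations about the
axis and boosts along it now give, at any real velocity,
$$
\dot\xi=-\lambda(w)\,\xi,\qquad \dot\psi=k(w),\qquad \dot w=-2g(w)\,w,
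\qquad\lambda=g+i\omega .
\eqno{(21)}
$$

We insert (21) in (8), using a frame in which $\psi=0$ at the instant
considered. Since $v_x+iv_y=\xi/\cosh\psi$ and $v_z=\tanh\psi$, we have there
$$
\ddot v_x+i\ddot v_y=(\lambda^2+2gw\lambda'-k^2)\,\xi,\qquad
\ddot v_z=-2gwk',\qquad \frac{\dot Q}{Q}=\frac{2gw}{1-w},
$$
where primes now denote $d/dw$. Also $X_x+iX_y=-ih\xi$ and $X_z=\varepsilon$.
The result is the relativistic form of (1):
$$
\lambda(1+\lambda)+2g\,\D\lambda=ih+k^2,\qquad k+2g\,\D k=\varepsilon,
\qquad \D=w\frac{d}{dw}+\frac{w}{1-w}.
\eqno{(22)}
$$
The real and imaginary parts of the first equation are
$$
g+\frac{1+w}{1-w}\,g^2+2wgg'=\omega^2+k^2,\qquad
\omega+2g\,(\omega+\D\omega)=h .
\eqno{(23)}
$$
By analytic continuation, (22) and (23) hold throughout the disc.

To select the branch, take a truncated solution starting at $(x,0,0)$ with
complex $x$. The monotonicity rule applies to the rotational variation
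$J=(-v_y,v_x,0)$. By (10), $\|J\|^2=|v_x|^2/(1-|v_x|^2)$ up to terms quadratic
in $v_y,v_z$. Hence $\Re[\bar x\,\dot v_x(0)]\le0$. Letting $T\to\infty$ we
find that $\Re g\ge0$ for $|w|<1$. (This is the Berkson-Porta condition
\cite{BP} for $\dot w=-2gw$ to preserve the disc.)

At $w=0$, equations (22) read $k_0=\varepsilon$ and
$\lambda_0(1+\lambda_0)=\varepsilon^2+ih$. One root has positive real part
and the other has real part less than $-1$. Therefore
$$
k_0=\varepsilon,\qquad
\lambda_0=-\frac12+\sqrt{\frac14+\varepsilon^2+ih},\qquad g_0>0 .
\eqno{(24)}
$$
For any series $\phi$ one has $(\D\phi)_j=j\phi_j+\sum_{l<j}\phi_l$. So for
$n\ge1$, with $g_j=\Re\lambda_j$,
$$
(1+2ng_0)\,k_n=-2g_0\sum_{j=0}^{n-1}k_j-2\sum_{j=1}^{n-1}g_{n-j}(\D k)_j ,
\eqno{(25)}
$$
$$
\begin{array}{rl}
(1+2\lambda_0+2ng_0)\,\lambda_n=&
\displaystyle\sum_{j=0}^{n}k_jk_{n-j}-\sum_{j=1}^{n-1}\lambda_j\lambda_{n-j}\\[12pt]
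&\displaystyle-\,2g_0\sum_{j=0}^{n-1}\lambda_j
-2\sum_{j=1}^{n-1}g_{n-j}(\D\lambda)_j .
\end{array}
\eqno{(26)}
$$
The factors on the left never vanish, so all coefficients are determined. By
B, the series $\lambda=\sum\lambda_nw^n$ and $k=\sum k_nw^n$ converge for
$|w|<1$ and describe the physical motion.

The remainders can be bounded explicitly. Let $w(\tau)$ solve $\dot w=-2gw$
with a complex initial value $w$ in the disc. Since $\Re g\ge0$, the modulus
$|w(\tau)|$ does not increase. Hence $K=k/(1-w)$ and $Y=w\omega/(1-w)$ are
bounded along this solution. By (22) and (23) they satisfy
$K-\dot K=\varepsilon/(1-w)$ and $Y-\dot Y=hw/(1-w)$. Integration gives
$$
\frac{k}{1-w}=\varepsilon R,\qquad \frac{w\,\omega}{1-w}=h\,(R-1),\qquad
R(w)=\int\limits_0^\infty\frac{e^{-\tau}\,d\tau}{1-w(\tau)} .
\eqno{(27)}
$$
The function $R$ is holomorphic, with $R(0)=1$ and $\Re R>\frac12$.
Carath\'eodory's lemma \cite{Du} states that a function $\sum\phi_nw^n$ with
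non-negative real part in the unit disc has $|\phi_n|\le2\Re\phi_0$ for
$n\ge1$. We apply it to $g$ and to $R-\frac12$. The second application gives
$|R_n|\le1$, and so
$$
|g_n|\le2g_0,\qquad|\omega_n|\le2|h|,\qquad|k_n|\le2|\varepsilon| .
\eqno{(28)}
$$
Dropping all terms of order $w^n$ and higher thus produces errors no larger
than the bounds (28) multiplied by $w^n/(1-w)$.

For $w(0)>0$ the velocity follows by quadratures:
$$
\bigl(\tau,\ \arg\xi(0)-\arg\xi,\ \psi-\psi(0)\bigr)
=\int\limits_w^{w(0)}\frac{\bigl(1,\ \omega(t),\ k(t)\bigr)}{2t\,g(t)}\,dt .
\eqno{(29)}
$$
Here $g>0$ on $[0,1)$, by the minimum principle for $\Re g$. For $w(0)=0$ one
has simply $\xi=0$, $\dot\psi=\varepsilon$.

The solution has the following properties.

i) The radius of convergence of $\lambda$ is exactly 1. Suppose it were
larger, so that $g$ and $\omega$ are regular at $w=1$. By (27),
$|k|\le|\varepsilon|$ on $[0,1)$. The first equation (23) then forces
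$g(1)=0$, and consequently $\omega,k\to0$ as $w\to1$. But now $2g\le C(1-w)$
on $[0,1)$ for some $C$. Hence $1-w(\tau)\le e^{C\tau}(1-w)$ and
$(1-w)R\ge1/(1+C)$. By (27) this requires $\varepsilon=h=0$, a contradiction.
For $\varepsilon=0$ we have $k=0$, and (22) reduces to (3).
{\it Statement C is proved.}

ii) On every physical world line with $w(0)>0$, the quantity $w$ decreases to
zero, and $w\sim{\rm const}\cdot e^{-2g_0\tau}$, $\dot\psi\to\varepsilon$.
The approach to uniform acceleration along the field, found in \cite{FR} for
the Landau-Lifshitz equation, thus holds for the ALD equation and for all
initial velocities. The exact rate $2g_0$ reduces in weak fields to the rate
$2(\varepsilon^2+h^2)$ of that work.

iii) In a purely magnetic field $\lambda_0$ is the root of (1) chosen in
\cite{L02}. Using $\omega_0^2=g_0(1+g_0)$, the next two coefficients are
$$
\lambda_1=-\frac{2g_0\,(3g_0+i\omega_0)}{1+10g_0},\qquad
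\lambda_2=-\frac{\lambda_1^2+2(g_0+g_1)(\lambda_0+\lambda_1)}
{1+2\lambda_0+4g_0}.
\eqno{(30)}
$$
The terms of orders $w^0$ and $w^1$ agree with the late-time asymptotics
(46), (47) of \cite{KS}. For $h=0$ the corresponding terms of (24)--(26)
agree with (48), (49) of that paper.

iv) The crossed field is a limiting case. Take $\varepsilon=0$, $h>0$ and
$w=\delta^2/(\delta^2+h^2)$. In its rest frame the charge sees orthogonal
electric and magnetic fields of magnitudes $\delta$ and
$\sqrt{\delta^2+h^2}$. Its acceleration there has the component
$\delta\,\omega/h$ along the electric field and the component
$\delta\sqrt{\delta^2+h^2}\,g/h^2$ along the Poynting vector. By continuity
in $f$, the limits at fixed $\delta>0$,
$$
{\mathcal A}(\delta)=\lim_{h\to0}\frac{\omega}{h},\qquad
{\mathcal B}(\delta)=\lim_{h\to0}\frac{g}{h^2},
\eqno{(31)}
$$
exist and give the physical acceleration in the crossed field. They define
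the two form factors of \cite{EHI} without summing a divergent series.

\section{Renormalisation of the mass}

We return to the substitution rule of \cite{L02}. For planar motion in a
magnetic field, (8) can be written as
$$
\left(1-\frac{d}{d\tau}\right)\frac{\dot\xi}{1-w}=-\frac{ih\,\xi}{1-w}.
$$
Let us put $\dot\xi=-\lambda^{(j+1)}\xi$ in the fraction on the left, and
take the outer derivative along the preceding approximation,
$\dot\xi=-\lambda^{(j)}\xi$. This gives the case $\varepsilon=0$ of the scheme
$$
\begin{array}{c}
k^{(j+1)}+2g^{(j)}\D k^{(j+1)}=\varepsilon,\\[6pt]
(1+\lambda^{(j)})\,\lambda^{(j+1)}+2g^{(j)}\D\lambda^{(j+1)}
=ih+\bigl(k^{(j+1)}\bigr)^2 .
\end{array}
\eqno{(32)}
$$
We solve it in formal power series in $w$, starting from $\lambda^{(0)}=0$.
(Other iterative reductions of order are discussed in \cite{AHR,MFW}.) For
$\varepsilon=0$ the first step gives $\lambda^{(1)}=ih$, the correction
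supplied by the mass shift. At $w=0$ the later steps are
$\lambda_0^{(j+1)}=ih/(1+\lambda_0^{(j)})$, which is precisely the replacement
$m\to m+\delta m$. The rule postulated in \cite{L02} thus amounts to taking
the derivative in the self-force along the motion of the preceding order.

We show that (32) converges, at each order in $w$, to the physical solution.
At order zero $\lambda_0^{(j+1)}=q/(1+\lambda_0^{(j)})$, with
$q=\varepsilon^2+ih$. This map preserves the closed sector between the rays
through $1$ and $q$. Hence $g_0^{(j)}\ge0$, and every step of (32) is uniquely
solvable. The fixed points of the map are $\lambda_0$ and $-1-\lambda_0$, and
induction on $j$ gives
$$
\frac{\lambda_0^{(j)}-\lambda_0}{\lambda_0^{(j)}+1+\lambda_0}
=\left(-\frac{\lambda_0}{1+\lambda_0}\right)^{j+1}\longrightarrow0 .
\eqno{(33)}
$$

Now let $n\ge1$, and suppose that all coefficients of order less than $n$
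converge. The first equation (32) expresses $(1+2ng_0^{(j)})\,k_n^{(j+1)}$ as
a polynomial in them, so $k_n^{(j)}$ converges. The second takes the form
$$
\lambda_n^{(j+1)}=-\frac{\lambda_0^{(j+1)}}{1+\lambda_0^{(j)}+2ng_0^{(j)}}\,
\lambda_n^{(j)}+b_n^{(j)},
\eqno{(34)}
$$
where $b_n^{(j)}$ converges as $j\to\infty$. The modulus of the factor in
front of $\lambda_n^{(j)}$ tends to $|\lambda_0|/|1+\lambda_0+2ng_0|<1$, so
$\lambda_n^{(j)}$ converges too. The limits satisfy (24)--(26), and are
therefore the coefficients found in Section 4.

We have proved convergence of the iteration coefficient by coefficient, and
do not claim that the iterates converge pointwise in $w$. The limiting series
itself converges for all $v<c$, with the bounds (28). In this sense the
renormalisation procedure solves the relativistic ALD equation in every
constant field with a non-zero invariant, and it needs no small parameter.

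\begin{thebibliography}{99}
\bibitem{L02} S.L.~Lebedev, {\it The mass-shift method and the self-action of
classical charge}, hep-th/0211078.
\bibitem{R81} V.I.~Ritus, Sov. Phys. JETP {\bf 53} (1981) 659.
\bibitem{Pl} G.N.~Plass, Rev. Mod. Phys. {\bf 33} (1961) 37.
\bibitem{HS} J.K.~Hale and A.P.~Stokes, J. Math. Phys. {\bf 3} (1962) 70.
\bibitem{Sp} H.~Spohn, Europhys. Lett. {\bf 50} (2000) 287.
\bibitem{CDGS} A.~Carati, P.~Delzanno, L.~Galgani and J.~Sassarini,
Nonlinearity {\bf 8} (1995) 65.
\bibitem{En} D.J.~Endres, Nonlinearity {\bf 6} (1993) 953.
\bibitem{KS} P.O.~Kazinski and M.A.~Shipulya, Phys. Rev. E {\bf 83} (2011)
066606; equation numbers refer to arXiv:1012.5728.
\bibitem{EHI} R.~Ekman, T.~Heinzl and A.~Ilderton, {\it Reduction of order,
resummation and radiation reaction}, arXiv:2105.01640.
\bibitem{Ek} R.~Ekman, {\it Reduction of order and transseries structure of
radiation reaction}, arXiv:2112.10235.
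\bibitem{Ya} Yu.~Yaremko, J. Math. Phys. {\bf 54} (2013) 092901.
\bibitem{FR} M.S.~Formanek and J.~Rafelski, {\it Attractor trajectories in
particle dynamics subject to radiation reaction}, arXiv:2611.41268.
\bibitem{Ha} P.~Hartman, Canad. J. Math. {\bf 19} (1967) 673.
\bibitem{Go} W.M.~Goldman, {\it Complex Hyperbolic Geometry} (Oxford
University Press, 1999).
\bibitem{BP} E.~Berkson and H.~Porta, Michigan Math. J. {\bf 25} (1978) 101.
\bibitem{Du} P.L.~Duren, {\it Univalent Functions} (Springer, 1983), Ch.~2.
\bibitem{AHR} J.M.~Aguirregabiria, A.~Hern\'andez and M.~Rivas, {\it Order
reductions of Lorentz-Dirac-like equations}, physics/9706017.
\bibitem{MFW} T.~Matolcsi, T.~F\"ul\"op and M.~Weiner, {\it Second order
equation of motion for electromagnetic radiation back-reaction},
arXiv:1207.4428.
\end{thebibliography}

\end{document}
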